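\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sltwo}{\mathfrak{sl}_{2}}
\newcommand{\sq}{\mathsf{q}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\title[Braid representations at algebraic parameters]{Homological and quantum representations of braid groups at algebraic parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F36, Secondary 57K10, 20G42}
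\keywords{Braid group, Lawrence's representation, Lawrence--Krammer--Bigelow representation, Quantum group, Specialization}

\begin{document}

\begin{abstract}
For $m\geq 2$, Lawrence's representation $L_{n,m}$ and the corresponding weight space of a tensor power of the generic Verma module of $U_q(\sltwo)$ are faithful representations of $B_n$, and they determine the dual Garside length. We prove that no substitution of algebraic numbers for the two parameters preserves this. For every such substitution and every $m$, these representations have a nontrivial kernel once $n$ is large. In particular, no algebraic specialization of the Lawrence--Krammer--Bigelow representation is faithful for all $n$.
\end{abstract}
\maketitle

\section{Introduction}

The braid group $B_n$ acts on the twisted homology of the space of $m$ points in a punctured disc. This gives Lawrence's representations $L_{n,m}$, whose matrices are Laurent polynomials in two variables $\sq,\st$ \cite{law}. The case $m=1$ is the Burau representation. It is unfaithful for $n\geq5$ \cite{moo,lp,big1}, and a recent preprint proves it faithful for $n=4$ \cite{bbb}. The case $m=2$ is the Lawrence--Krammer--Bigelow (LKB) representation, which is faithful for all $n$ \cite{big2,kra}.

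These representations know much more than whether a braid is trivial. Krammer read the classical Garside length from the $\st$-degree of the LKB matrix \cite{kra}, and Ito and Wiest read the dual Garside length from its $\sq$-degree \cite{iw}. Ito extended the second formula to all $m\geq2$, and to the weight spaces $V_{n,m}$ of tensor powers of the generic Verma module of $U_q(\sltwo)$ \cite{ito}.

All these arguments need at least one formal variable. It is natural to ask whether both variables can be replaced by algebraic numbers, since a faithful specialization of that kind would embed $B_n$ in a linear group over $\Q$ (see \cite{bb} for background). There were reasons for optimism. Krammer's proof allows one parameter to be any real number in $(0,1)$, for instance $1/2$, for all $n$ at once. Scherich found algebraic specializations, at Salem numbers, with discrete image \cite{sch}.

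In this paper we show that no pair of algebraic numbers works for all braid groups. Precisely, we prove the following (Theorem~\ref{theorem:L}).
\begin{quote}
\emph{Let $\sq_0,\st_0$ be nonzero algebraic numbers and let $m\geq1$. Then $L_{n,m}|_{\sq=\sq_0,\st=\st_0}$ is unfaithful for all sufficiently large $n$.}
\end{quote}
The same holds for $V_{n,m}$ (Theorem~\ref{theorem:Q}). Thus no rule whatever recovers a Garside length, for all $n$, from matrices with fixed algebraic parameters. Together with Krammer's theorem we get a sharp statement: when his parameter $q\in(0,1)$ is algebraic, the LKB representation is faithful for all $n$ exactly when $t$ is transcendental (Corollary~\ref{cor:krammer}).

Some parameters were known to be unfaithful for simple reasons, such as a generator having finite order, or the representation degenerating to the symmetric square of the Burau representation. The hard range is $0<q,t<1$ in Krammer's normalization, where his positivity argument applies in the limit $t\to0$. We know of no earlier example of a kernel in that range.

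Let us describe the proof. We use the interpretation of braid matrices by bowling balls falling between lanes, due to Jones \cite{jon} and extended to several balls by Bigelow \cite{big3}. We study a single entry: the amplitude for $j$ balls entering in the first lane to leave together in the last lane. For $j=1$, the idea that a vanishing entry of this kind produces a kernel goes back to Moody \cite{moo} and Long and Paton \cite{lp}. We give two ways of combining braids, in series and in parallel. The first multiplies these amplitudes, and the second adds their cumulants. Over a number field, sums and products can reach zero unless a positivity property stands in the way. The main point is that there is no such positivity when the number of strands is unrestricted.

Section~\ref{sec:quantum} sets up the representations. Section~\ref{sec:channels} develops the operations on braids. In Section~\ref{sec:closed} we construct braids whose amplitudes vanish, and in Section~\ref{sec:proof} we turn them into kernel elements.

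We should say plainly what is not proved. The number of strands in our theorem depends on the parameters, and we give no bound for it. So we do not decide whether a fixed $B_n$ has a faithful algebraic specialization, or whether all braid groups are linear over $\Q$. By Northcott's theorem, our result does show that faithful rational parameters for $B_n$, if they exist, must have heights tending to infinity with $n$. It would also be interesting to know what happens when the quantum parameter is algebraic and the highest weight stays generic.

\begin{convention}
\leavevmode
\begin{itemize}
\item Braids act on the left, so in a product the rightmost factor acts first. We write $\sigma$ for the generator of $B_2$, and $1_r$ for the identity of $B_r$.
\item The variables of Lawrence's representation are $\sq,\st$, and those of the quantum representation are $s,q$. Most of the work is done with
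\[ x=s^{-2},\qquad y=q^{2}. \]
A bar denotes the substitution $(x,y)\mapsto(x^{-1},y^{-1})$ in a Laurent polynomial.
\item We write $(a;y)_k=\prod_{l=0}^{k-1}(1-ay^l)$ and $(k)_y=1+y+\dots+y^{k-1}$. The Gaussian binomial coefficient $\binom{i}{k}_y$ is a polynomial in $y$. For the standard identities it satisfies, see \cite{gr}. We put
\[ c_j=(x;y)_j,\qquad\text{so that}\qquad c_j=(-x)^jy^{j(j-1)/2}\,\bar c_j. \]
\item $\N$ contains $0$.
\end{itemize}
\end{convention}

\section{Quantum representation}
\label{sec:quantum}

\subsection{Verma modules and Lawrence's representation}

Let $V$ be the generic Verma module of Jackson and Kerler \cite{jk}. It is free over $\Z[s^{\pm1},q^{\pm1}]$ with basis $v_0,v_1,\dots$. The generator $\sigma_p$ of $B_n$ acts on the factors $p,p+1$ of $V^{\otimes n}$ by the $R$-matrix. The coefficient of $v_{j+k}\otimes v_{i-k}$ in $R(v_i\otimes v_j)$ is
\begin{equation}
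\label{eqn:JK}
s^{-i-j}q^{2(i-k)(j+k)+k(k-1)/2}\left[\begin{matrix}j+k\\ j\end{matrix}\right]_q\ \prod_{l=0}^{k-1}\bigl(sq^{-l-j}-s^{-1}q^{l+j}\bigr)
\end{equation}
for $0\leq k\leq i$, and there are no other terms. Here the bracket is the symmetric $q$-binomial coefficient, equal to $q^{-jk}\binom{j+k}{k}_{q^2}$. The span $V_{n,m}$ of the vectors $v_{e_1}\otimes\dots\otimes v_{e_n}$ with $e_1+\dots+e_n=m$ is invariant.

The only fact we need about Lawrence's representation is the following.

\begin{theorem}[{\cite{jk} for $m=2$; \cite{koh}, see also \cite[Section 4]{ito}}]
\label{theorem:kohno}
After the substitution $\sq=s^2$, $\st=-q^{-2}$, the representation $L_{n,m}$ is isomorphic over $\Q(s,q)$ to a subrepresentation of $V_{n,m}$, namely the space of null vectors.
\end{theorem}

\subsection{The bowling ball basis}

For $e\in\N^n$ put
\[
\ket{e}=\Bigl(\prod_{p=1}^n s^{pe_p}\,y^{-e_p(e_p-1)/2}\,(1)_y(2)_y\cdots(e_p)_y\Bigr)\,v_{e_1}\otimes\dots\otimes v_{e_n}.
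\]
We think of $e_p$ as the number of balls at position $p$, and write $\bra{e}$ for the dual basis. Define
\[ \varphi_a(k\mid i)=\binom{i}{k}_y(a;y)_k\,a^{i-k}. \]
These are limits of the $q$-Hahn weights of \cite{pov}.

\begin{lemma}
\label{lemma:R}
In this basis
\begin{align}
R\,\ket{i,j}&=\sum_{k=0}^i\varphi_{xy^j}(k\mid i)\,\ket{j+k,i-k},\label{eqn:R}\\
R^{-1}\ket{j,i}&=\sum_{k=0}^i\overline{\varphi_{xy^j}(k\mid i)}\,\ket{i-k,j+k}.\label{eqn:Rinv}
\end{align}
\end{lemma}
\begin{proof}
The coefficient \eqref{eqn:JK} equals $s^{k-i-j}y^{(i-k)(j+k)-jk}\binom{j+k}{k}_y(xy^j;y)_k$. The change of basis multiplies it by $s^{j+k-i}y^{jk-k(i-k)}\binom ik_y\big/\binom{j+k}k_y$. This gives \eqref{eqn:R}.

Apply the operator defined by \eqref{eqn:Rinv} to the right side of \eqref{eqn:R}. Using $\bar{(a;y)}_k=(-a)^{-k}y^{-k(k-1)/2}(a;y)_k$ for monomials $a$, and $\binom ik_{y^{-1}}=y^{-k(i-k)}\binom ik_y$, the coefficient of $\ket{i-N,j+N}$ becomes
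\[
(xy^j;y)_N\binom iN_{y^{-1}}\sum_{k=0}^N(-1)^ky^{-k(k-1)/2}\binom Nk_{y^{-1}}.
\]
The sum is $(1;y^{-1})_N$, which is $1$ for $N=0$ and $0$ otherwise.
\end{proof}

So the vectors $\ket{e}$ with $\sum e_p=m$ span a representation $M_{n,m}$ over $\Z[x^{\pm1},y^{\pm1}]$, isomorphic to $V_{n,m}$ over $\Q(s,q)$. At a positive crossing, the strand moving right drops some of its balls onto the other strand. At a negative crossing, the strand moving left does so. We record the special cases that will be used:
\begin{gather}
R^{-1}\ket{i,0}=\ket{0,i},\qquad \bra{0,i}R=x^i\bra{i,0},\qquad \bra{i,0}R^{-1}=x^{-i}\bra{0,i},\label{eqn:pass}\\
\bra{i+k,0}R\ket{k,i}=(xy^i;y)_k,\qquad \bra{0,i+k}R^{-1}\ket{i,k}=(x^{-1}y^{-i};y^{-1})_k.\label{eqn:collect}
\end{gather}

For $g\in B_r$ let $g^{(c)}\in B_{cr}$ be obtained by replacing each strand with $c$ parallel strands. Let $\Pi\colon M_{cr,m}\to M_{r,m}$ add up the numbers of balls in each group of $c$ consecutive positions.

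\begin{lemma}
\label{lemma:cable}
$\Pi\circ g^{(c)}=g|_{x\mapsto x^c}\circ\Pi$.
\end{lemma}
\begin{proof}
It is enough to treat $g=\sigma$. We use two identities, in which the sums run over $k_1+k_2=k$:
\begin{align*}
\sum\varphi_a(k_1\mid i)\,\varphi_b(k_2\mid i-k_1)&=\varphi_{ab}(k\mid i),\\
\sum\varphi_a(k_1\mid i_1)\,\varphi_{ay^{k_1}}(k_2\mid i_2)&=\varphi_a(k\mid i_1+i_2).
\end{align*}
The first is $(ab;y)_k=\sum\binom k{k_1}_y(a;y)_{k_1}(b;y)_{k_2}a^{k_2}$. The second is the Vandermonde identity $\binom{i_1+i_2}k_y=\sum\binom{i_1}{k_1}_y\binom{i_2}{k_2}_yy^{k_1(i_2-k_2)}$.

By the first identity, a strand with $i$ balls that crosses $c$ strands holding $J$ balls in total drops $k$ balls with total weight $\varphi_{x^cy^J}(k\mid i)$. By the second, the same formula holds when $c$ strands holding $i$ balls in total cross them one after another.
\end{proof}

\section{Channels}
\label{sec:channels}

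A \emph{channel of width $r$} is a braid $g\in B_r$, where $r\geq1$. Its \emph{amplitudes} are the Laurent polynomials
\[ Z_j(g)=\bra{0,\dots,0,j}\,g\,\ket{j,0,\dots,0}. \]
Always $Z_0=1$. The channel $o=1_1$ has $Z_j(o)=1$ for all $j$, while $Z_j(1_r)=0$ for $r\geq2$ and $j\geq1$.

\subsection{Primary calculations}

From \eqref{eqn:R}, \eqref{eqn:pass} and \eqref{eqn:collect},
\begin{equation}
\label{eqn:basic}
Z_j(\sigma)=x^j,\qquad Z_j(\sigma^2)=x^jc_j,\qquad Z_j(\sigma^{-2})=\bar c_j,
\end{equation}
and
\begin{equation}
\label{eqn:cube}
Z_j(\sigma^3)=x^j\sum_{k=0}^j\binom jk_yc_k\,x^{j-k}(xy^{j-k};y)_k=y^{j(j-1)}x^{3j}+(\text{lower powers of }x).
\end{equation}

\begin{lemma}
\label{lemma:ops}
Let $g,g'$ be channels of widths $r,r'$.
\begin{enumerate}
\item There is a channel $g*g'$ of width $r+r'-1$ with $Z_j(g*g')=Z_j(g)Z_j(g')$.
\item There is a channel $g^\dagger$ of width $r$ with $Z_j(g^\dagger)=x^{j(r-1)}\overline{Z_j(g)}$.
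\item For $c\geq1$ there is a channel $g^{[c]}$ of width $cr+1$ with
\[ Z_j(g^{[c]})=\bar c_j\cdot Z_j(g)|_{x\mapsto x^c}. \]
\item If $y$ is specialized to a primitive $N$-th root of unity, $N\geq1$, then $Z_{aN+b}(g)=Z_N(g)^aZ_b(g)$ for $0\leq b<N$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Apply $g$ at positions $1,\dots,r$, and then $g'$ at positions $r,\dots,r+r'-1$. We call this the \emph{series composition}.

(2) Let $g^\circ$ be the image of $g$ under $\sigma_p\mapsto\sigma_{r-p}^{-1}$. By Lemma~\ref{lemma:R}, $\bra{j,0,\dots,0}g^\circ\ket{0,\dots,0,j}=\overline{Z_j(g)}$. Take
\[ g^\dagger=(\sigma_{r-1}\cdots\sigma_1)\,g^\circ\,(\sigma_{r-1}^{-1}\cdots\sigma_1^{-1}) \]
and use \eqref{eqn:pass}.

(3) Apply $g^{(c)}$ to the first $cr$ strands. Then move the last strand, which is empty, to the left across $c$ strands and back again, using negative crossings both ways. The outward trip only shifts the balls, by \eqref{eqn:pass}. All balls end at the last position only if they all lie on the $c$ crossed strands and are all collected on the way back. By \eqref{eqn:collect} this has weight $\bar c_j$, however they are distributed. Now use Lemma~\ref{lemma:cable}.

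(4) Write $i=i_1N+i_0$ with $0\leq i_0<N$, and likewise for $j$ and $k$. The $q$-Lucas theorem and $(x;y)_N=1-x^N$ give
\[
\varphi_{xy^j}(k\mid i)=\binom{i_1}{k_1}(1-x^N)^{k_1}(x^N)^{i_1-k_1}\cdot\varphi_{xy^{j_0}}(k_0\mid i_0),
\]
which vanishes for $k_0>i_0$. Consider the basis vectors of $M_{r,aN+b}$ whose entries have residues modulo $N$ adding up to $b$. They span a subrepresentation. By the displayed formula, it is the tensor product of $M_{r,b}$ and the $a$-th symmetric power of $M_{r,1}|_{x\mapsto x^N}$. Hence $Z_{aN+b}(g)=(Z_1(g)|_{x\mapsto x^N})^aZ_b(g)$. The case $a=1$, $b=0$ identifies the first factor.
\end{proof}

\subsection{Parallel composition}

\begin{lemma}
\label{lemma:parallel}
Let $g_1,\dots,g_k$ be channels of widths $r_1,\dots,r_k$, and put $n=2+\sum r_l$. There is a channel $[g_1,\dots,g_k]$ of width $n$ with
\[
Z_j([g_1,\dots,g_k])=c_j\sum_{i_1+\dots+i_k=j}\binom{j}{i_1,\dots,i_k}_y\ \prod_{l=1}^kx^{a_li_l}c_{i_l}Z_{i_l}(g_l),
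\]
where $a_0=n-2$ and $a_l=a_{l-1}-(r_l-2)$.
\end{lemma}
\begin{proof}
Call the first strand the source and the last strand the collector. Divide the others into consecutive blocks of sizes $r_1,\dots,r_k$. The braid has four stages.
\begin{enumerate}
\item[(i)] The source moves right across all the blocks. It crosses the first strand of each block positively, and the other strands negatively.
\item[(ii)] The braid $g_l$ is applied to block $l$, for each $l$.
\item[(iii)] The collector moves left to position $1$. It crosses the rightmost strand of each block positively, and all other strands, including the source, negatively.
\item[(iv)] The braid $\sigma_{n-1}\cdots\sigma_1$ is applied.
\end{enumerate}
By \eqref{eqn:pass}, stage (iv) contributes $x^{j(n-1)}$ and requires that all balls be at position $1$ after stage (iii). So no ball may be left behind in stage (iii). By \eqref{eqn:pass} again, every strand that the collector crosses negatively must be empty. Hence the source drops all its balls in stage (i), say $i_l$ of them on block $l$, and these all reach the last position of their block in stage (ii).

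Stage (i) has weight $\binom{j}{i_1,\dots,i_k}_y\prod c_{i_l}x^{(l-1)i_l}$, and stage (ii) has weight $\prod Z_{i_l}(g_l)$. In stage (iii) the positive crossings contribute $c_j$ in total, by \eqref{eqn:collect}. Each negative crossing contributes $x^{-1}$ for each ball on the collector. So each ball that passes through block $l$ contributes $x$ to the power
\[ (n-1)+(l-1)-\sum_{l'\leq l}(r_{l'}-1)=a_l. \qedhere\]
\end{proof}

\subsection{Cumulants}

Fix $m\geq1$, and specialize $x,y$ to nonzero elements of a field $K$ of characteristic zero. Let $\mathcal A$ be the commutative $K$-algebra with basis $u_0=1,u_1,\dots,u_m$ and products
\[ u_au_b=\binom{a+b}{a}_yu_{a+b}, \]
where $u_j=0$ for $j>m$. For $\xi\in\mathcal A$ let $\xi_j$ be the coefficient of $u_j$. The ideal spanned by $u_1,\dots,u_m$ is nilpotent, so $\exp$ and $\log$ make sense. Let $D$ be the automorphism $u_j\mapsto x^ju_j$, and put
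\[ E(g)=\sum_{j=0}^mc_jZ_j(g)u_j. \]
Lemma~\ref{lemma:parallel} says that, for $j\leq m$,
\begin{equation}
\label{eqn:product}
Z_j([g_1,\dots,g_k])=c_j\Bigl(\prod_lD^{a_l}E(g_l)\Bigr)_j.
\end{equation}

We will need the formula
\begin{equation}
\label{eqn:logo}
\log E(o)=\sum_{j=1}^m\lambda_j(1-x^j)u_j,\qquad\lambda_j=\frac{(y;y)_{j-1}}{j}.
\end{equation}
This is a polynomial identity, so we may check it for generic $y$. Write $u_j=z^j/(y;y)_j$. By the $q$-binomial theorem $E(o)=(xz;y)_\infty/(z;y)_\infty$, whose logarithm is $\sum_j(1-x^j)z^j/(j(1-y^j))$.

The exponents $a_l$ in \eqref{eqn:product} drift with the widths. We correct for this by padding. For a channel $g$ of width $r\geq2$, the \emph{packet} of $g$ is the list $o,\dots,o,g$ with $r-2$ copies of $o$. If the exponent just before a packet is $a$, then the exponents within it are $a+1,\dots,a+r-2,a$. So the packet contributes the factor $D^a\exp p(g)$ to \eqref{eqn:product}, where
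\begin{equation}
\label{eqn:p}
p(g)=\log E(g)+\sum_{j=1}^m\lambda_j\bigl(x^j-x^{j(r-1)}\bigr)u_j.
\end{equation}
Let $\Sigma\subset\mathcal A$ be the set of finite sums of elements $D^bp(g)$, where $b\in\Z$ and $g$ has width at least $2$. It is an additive monoid, stable under $D^{\pm1}$. It contains $p(1_2)=0$ and $D^{-1}p(1_3)=\log E(o)$.

\begin{lemma}
\label{lemma:realize}
Let $\xi=\sum_iD^{b_i}p(g_i)\in\Sigma$. There are an integer $a$ and a parallel composition $g_\xi$, whose list contains the packets of all the $g_i$, such that
\[ Z_j(g_\xi)=x^{aj}c_j\,(\exp\xi)_j\qquad(1\leq j\leq m). \]
\end{lemma}
\begin{proof}
Order the terms so that $b_1\geq b_2\geq\cdots$, and list their packets in this order. Between packets $i$ and $i+1$ insert $b_i-b_{i+1}$ copies of the channel $1_3$, without padding. Each copy has $E=1$ and lowers the exponent by one. Apply \eqref{eqn:product}.
\end{proof}

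\section{Closed channels}
\label{sec:closed}

A channel $g$ is \emph{$m$-closed} at given values of $x,y$ if $Z_1(g),\dots,Z_m(g)$ all vanish at these values, while $Z_1(g)$ is not the zero Laurent polynomial. This section proves the following.

\begin{proposition}
\label{prop:closed}
At any nonzero algebraic values of $x$ and $y$ there is an $m$-closed channel, for every $m\geq1$.
\end{proposition}

Let $K=\Q(x,y)$. Until the last subsection we assume that
\begin{equation}
\label{eqn:H}
x\text{ is not a root of unity},\qquad c_m\neq0,\qquad (y;y)_{m-1}\neq0.
\end{equation}
By Kronecker's theorem $x$ has positive Weil height. Hence, for embeddings $\iota,\iota'\colon K\to\C$ and $i,i'\in\N$,
\begin{equation}
\label{eqn:height}
\iota(x)^i=\iota'(x)^{i'}\quad\Longrightarrow\quad i=i'.
\end{equation}
Let $\Sigma^{(j)}$ be the image of $\Sigma$ under the projection onto the coordinates $u_1,\dots,u_j$. We will show by induction on $j$ that $\Sigma^{(j)}$ is a group.

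\subsection{Failure of positivity}

The first lemma is the heart of the matter for the LKB representation.

\begin{lemma}
\label{lemma:two}
Let $x\neq0,\pm1$ and $y\neq1$ be real numbers with $y>0$ and $c_2\neq0$. Then $Z_2(g)<0$ for some channel $g$.
\end{lemma}
\begin{proof}
Suppose that $Z_2(g)\geq0$ for all $g$. Then $\bar c_2>0$ by \eqref{eqn:basic}. By Lemma~\ref{lemma:ops}(3), the same supposition holds at $(x^c,y)$ for all $c\geq1$. By Lemma~\ref{lemma:ops}(2), it passes from any real pair of parameters to the pair of their inverses. So we may assume
\[ 0<x<1/3,\qquad xy<1, \]
and then $c_2>0$. For a channel with $Z_1(g)\neq0$ put
\[ \mu(g)=Z_2(g)/Z_1(g)^2\geq0. \]
This ratio is multiplicative under series composition, and $\mu(\sigma)=1$.

\emph{Step 1. There is a channel $b$ with $\mu(b)<1$.} If $y>1$, take $b=\sigma^{-2}$, for which
\[ \mu(b)=\frac{1-xy}{y(1-x)}<1. \]
If $y<1$, apply Lemma~\ref{lemma:realize} (with $m=2$) to $\xi=k\log E(o)$. Then
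\[
\mu(g_\xi)=\frac{c_2}{c_1^2}\Bigl(\frac{1+y}{2}+\frac{\xi_2}{\xi_1^2}\Bigr)\ \longrightarrow\ \frac{(1-xy)(1+y)}{2(1-x)}\qquad(k\to\infty).
\]
The limit is less than $1$ exactly when $x(2+y)<1$, which holds.

\emph{Step 2. For all $L,\varepsilon>0$ there is a channel $A$ with}
\[ -L/x\leq Z_1(A)\leq-L,\qquad\mu(A)\leq\varepsilon. \]
The channel $w_c=(\sigma^{-2})^{[c]}*\sigma^{-2}$ has
\[
Z_1(w_c)=(1-x^{-1})^2(1-x^{-c}),\qquad \mu(w_c)=\mu(\sigma^{-2})^2\,\frac{1-x^cy}{y(1-x^c)}.
\]
As $c\to\infty$, the first quantity tends to $-\infty$ and the second stays bounded. Compose $w_c$ in series with $2N$ copies of $b$. Choosing $N$ large, and then $c$ large, we get $\mu\leq\varepsilon$ and $Z_1\leq-L$. Finally compose with copies of $\sigma$. Each multiplies $Z_1$ by $x$ and leaves $\mu$ unchanged.

\emph{Step 3.} By Lemma~\ref{lemma:parallel}, for some integer $a$,
\[
Z_2([A,o])=x^{2a}c_2\Bigl(c_2Z_2(A)+(1+y)c_1^2x\,Z_1(A)+c_2x^2\Bigr).
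\]
Choose $L$ with $(1+y)c_1^2xL>2c_2$, and take $\varepsilon=x^2/L^2$. Then $Z_2(A)\leq1$, so $Z_2([A,o])<0$. This is a contradiction.
\end{proof}

There is no conflict with Krammer's positivity for infinitesimal $y$. The number $N$ in Step 2, and with it the number of strands, grows without bound as $y\to0$.

\begin{lemma}
\label{lemma:sign}
Let $1\leq j\leq m$, and suppose that $\Sigma^{(j-1)}$ is a group. For every embedding $\iota\colon K\to\C$ there is a channel $g$ with $\iota(Z_j(g))\notin\R_{\geq0}$.
\end{lemma}
\begin{proof}
Identify $K$ with $\iota(K)$, and suppose that all the $Z_j(g)$ are nonnegative reals. By \eqref{eqn:basic} and \eqref{eqn:H}, the numbers $x^j$, $c_j$ and $\bar c_j$ are positive. Hence
\begin{equation}
\label{eqn:parity}
(-1)^jy^{j(j-1)/2}>0.
\end{equation}
This rules out $j=1$. It also rules out $y^j=1$. Indeed, $y$ would then be a primitive $j$-th root of unity by \eqref{eqn:H}, and the left side of \eqref{eqn:parity} would be $-1$. So $(j)_y\neq0$.

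If $j=2$, then $x$ is real, $x\neq\pm1$, $y>0$ and $y\neq1$. This contradicts Lemma~\ref{lemma:two}.

Let $j\geq3$. The group $\Sigma^{(j-1)}$ is a $\Z[D]$-module. It contains the projection of $\log E(o)$, all of whose coordinates are nonzero by \eqref{eqn:logo} and \eqref{eqn:H}. By \eqref{eqn:height}, the numbers $x,\dots,x^{j-1}$ have distinct minimal polynomials. Applying suitable integer polynomials in $D$, we find $\alpha,\beta^+,\beta^-\in\Sigma$ whose projections to $\Sigma^{(j-1)}$ are
\[ \alpha_1u_1,\qquad \theta u_{j-1},\qquad -\theta u_{j-1}, \]
with $\alpha_1\theta\neq0$. Since $2(j-1)>j$, for $k,l\in\N$ we have
\[
\bigl(\exp(k\alpha+l\beta^\pm)\bigr)_j=\bigl(\exp k\alpha\bigr)_j+l\bigl(\beta_j^\pm\pm k\,(j)_y\alpha_1\theta\bigr).
\]
By Lemma~\ref{lemma:realize} these numbers are nonnegative reals. Divide by $l$ and let $l\to\infty$, then do the same with $k$. We get $\pm(j)_y\alpha_1\theta\geq0$ for both signs, which is absurd.
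\end{proof}

\subsection{The monoid $\Sigma$ is a group}

We use a variant of the classical fact that a nonnegative linear recurrence has a positive dominant root. For $z\in(\C^*)^k$ and $\nu\in\N^k$ write $z^\nu=\prod_iz_i^{\nu_i}$.

\begin{lemma}
\label{lemma:recurrence}
Let $\mathcal Z\subset(\C^*)^k$ be a finite set that does not meet $(\R_{>0})^k$. Suppose that some $z\in\mathcal Z$ has a coordinate of modulus greater than $1$. Let $b_z$, for $z\in\mathcal Z$, be nonzero numbers such that $F(\nu)=\sum_zb_zz^\nu$ is real on $\N^k$. Then $F$ is not bounded below.
\end{lemma}
\begin{proof}
Choose $\delta\in\N^k$ such that $M=\max_z|z^\delta|>1$, and such that $|z^\delta|=|z'^{\delta}|$ only when $|z_i|=|z'_i|$ for all $i$. This amounts to choosing a rational point of an open cone outside finitely many hyperplanes. Let $\mathcal Z_0$ be the set of $z$ with $|z^\delta|=M$.

Suppose that $F$ is bounded below. Let $N\to\infty$ through integers for which $(z^\delta/M)^N\to1$ for all $z\in\mathcal Z_0$. Then $M^{-N}F(\nu+N\delta)$ tends to $\sum_{z\in\mathcal Z_0}b_zz^\nu$, so this sum is nonnegative. Dividing by the common modulus of the $z^\nu$, we get
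\[ P(\nu)=\sum_{z\in\mathcal Z_0}b_z\chi_z(\nu)\geq0, \]
where the $\chi_z$ are distinct nontrivial unitary characters of $\Z^k$. The mean of $P$ over large cubes tends to $0$. So does the mean of $P^2$, because $P^2\leq(\sup P)P$. But the mean of $P^2$ tends to $\sum|b_z|^2>0$.
\end{proof}

\begin{proposition}
\label{prop:group}
Under the assumptions \eqref{eqn:H}, $\Sigma$ is a group.
\end{proposition}
\begin{proof}
We have $\Sigma^{(0)}=\{0\}$ and $\Sigma^{(m)}=\Sigma$. Suppose that $\Sigma^{(j-1)}$ is a group and $\Sigma^{(j)}$ is not.

\emph{Step 1. A positive functional.} Let $W$ be the real span of $\Sigma^{(j)}$ in $(K\otimes_\Q\R)^j$. The convex cone generated by $\Sigma^{(j)}$ is not all of $W$. Otherwise, for each $\xi\in\Sigma^{(j)}$, the vector $-\xi$ would be a nonnegative real combination of elements of $\Sigma^{(j)}$. All these vectors are rational, so the coefficients could be taken rational. Then $N\xi+\xi'=0$ for some $N\geq1$ and $\xi'\in\Sigma^{(j)}$, and so $-\xi\in\Sigma^{(j)}$.

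Hence the linear functionals on $W$ that are nonnegative on $\Sigma^{(j)}$ form a nonzero closed convex cone containing no line. The invertible map $D$ preserves this cone. By Brouwer's theorem it contains some $\ell\neq0$ with $\ell\circ D=\rho\ell$ and $\rho>0$. Since $D$ is semisimple, we can extend $\ell$ to an eigenfunctional on $(K\otimes\R)^j$. It is then a complex combination of the maps $\xi\mapsto\iota(\xi_i)$ with $\iota(x)^i=\rho$.

By \eqref{eqn:height} only one index $i$ occurs, and $\rho\neq1$. If $i<j$, then $\ell$ would be nonnegative on the group $\Sigma^{(j-1)}$, and hence zero. So
\[ \ell(\xi)=\ell_0(\xi_j), \]
where $\ell_0\colon K\to\R$ is a complex combination of embeddings $\iota$ with $\iota(x)^j=\rho$.

\emph{Step 2. An inequality for all channels.} Choose $\xi\in\Sigma$ with $\ell_0(\xi_j)>0$. Since $\Sigma^{(j-1)}$ is a group, we may add an element of $\Sigma$ and assume that $\xi_1=\dots=\xi_{j-1}=0$. This does not decrease $\ell_0(\xi_j)$. The channel $f=g_\xi$ then has $Z_i(f)=0$ for $0<i<j$, and $Z_j(f)=x^{aj}c_j\xi_j$.

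For any channel $g$, the amplitudes of $f*g$ of orders $1,\dots,j-1$ vanish. Therefore
\[ (\log E(f*g))_j=\theta Z_j(g),\qquad\text{where }\theta=x^{aj}c_j^2\xi_j. \]
For $g$ of width $r$ put
\[
\hat Z(g)=\begin{cases}Z_j(g)&\text{if }\rho<1,\\ x^{-j(r-1)}Z_j(g)&\text{if }\rho>1.\end{cases}
\]
This is multiplicative under series composition. By \eqref{eqn:p}, the inequality $\ell(p(f*g))\geq0$ gives $\ell_0(\theta Z_j(g))\geq-C\max(1,\rho)^{r-1}$, with $C$ independent of $g$. In other words,
\begin{equation}
\label{eqn:bound}
\ell_0(\theta\hat Z(g))\geq-C\qquad\text{for all channels }g.
\end{equation}

Let $K'\subset K$ be the field generated by all the $Z_j(g)$. It contains $x^j$ and $c_j$, by \eqref{eqn:basic}. The map $z\mapsto\ell_0(\theta z)$ is not zero on $K'$, since it takes the value $\ell_0(\xi_j)$. So on $K'$ it equals $\sum_{\iota\in\mathcal E}b_\iota\iota(z)$, where $\mathcal E$ is a nonempty set of embeddings of $K'$ with $\iota(x^j)=\rho$, and all $b_\iota\neq0$. Extend each $\iota\in\mathcal E$ to $K$.

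\emph{Step 3. Large amplitudes.} Let $\iota\in\mathcal E$, so that $|\iota(x)|^j=\rho$. If $\rho<1$, then by Lemma~\ref{lemma:ops}(3)
\[ \hat Z\bigl((\sigma^{-2})^{[c]}\bigr)=\bar c_j\,(x^{-c};y^{-1})_j, \]
whose image under $\iota$ has modulus comparable to $\rho^{-c}$ as $c\to\infty$. If $\rho>1$, use instead the channel $(\sigma^3)^{[c]}$, which has width $2c+1$. By \eqref{eqn:cube}, the image of its $\hat Z$ has modulus comparable to $\rho^{3c-2c}$. In both cases, some channel $g$ has $|\iota\hat Z(g)|>1$.

\emph{Step 4. Conclusion.} Choose channels $g_1,\dots,g_k$ with $\hat Z(g_i)\neq0$ such that the vectors
\[ z_\iota=\bigl(\iota\hat Z(g_1),\dots,\iota\hat Z(g_k)\bigr),\qquad\iota\in\mathcal E, \]
have three properties. They are distinct; this is possible because $K'$ is generated by $x^j$ and the values of $\hat Z$. None has all its coordinates positive; this is possible by Lemma~\ref{lemma:sign}. One has a coordinate of modulus greater than $1$; this is possible by Step 3.

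Applying \eqref{eqn:bound} to series compositions of the $g_i$ shows that $\sum_\iota b_\iota z_\iota^\nu\geq-C$ for all $\nu\in\N^k$. This contradicts Lemma~\ref{lemma:recurrence}.
\end{proof}

\subsection{Existence of closed channels}

\begin{proof}[Proof of Proposition~\ref{prop:closed}]
First note that if one of the $g_l$ is $o$, then the Laurent polynomial
\[ Z_1([g_1,\dots,g_k])=(1-x)^2\sum_lx^{a_l}Z_1(g_l) \]
is nonzero. Indeed, at $x=1$ the module $M_{r,1}$ is the permutation representation. So each $Z_1(g_l)$ becomes $0$ or $1$, and the sum becomes a positive integer.

Suppose that $x^k=1$ for some $k\geq1$. Take $g=[o,\dots,o]$ with $k$ entries, whose exponents are $a_0+1,\dots,a_0+k$. By \eqref{eqn:logo},
\[ \sum_{l=1}^kD^l\log E(o)=\sum_j\lambda_j\bigl(x^j-x^{j(k+1)}\bigr)u_j=0. \]
So $g$ is $m$-closed, by \eqref{eqn:product}.

Now suppose that $x$ is not a root of unity. Let $m'\leq m$ be the largest integer for which \eqref{eqn:H} holds with $m'$ in place of $m$. Then $m'\geq1$. Work in the algebra $\mathcal A$ for $m'$. By Proposition~\ref{prop:group} we can write $0=p(1_3)+\xi$ with $\xi\in\Sigma$. Lemma~\ref{lemma:realize} turns this expression into a parallel composition $g$ with $Z_1(g)=\dots=Z_{m'}(g)=0$ at $(x,y)$. Its list contains $o$, from the packet of $1_3$. So $g$ is $m'$-closed.

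If $m'<m$, there are two cases. If $c_{m'+1}=0$, then $c_j=0$ for all $j>m'$, and $Z_j(g)=0$ for these $j$ by Lemma~\ref{lemma:parallel}. Otherwise $y$ is a primitive $m'$-th root of unity, and $Z_j(g)=0$ for all $j\geq1$ by Lemma~\ref{lemma:ops}(4). In either case $g$ is $m$-closed.
\end{proof}

\section{The unfaithfulness theorems}
\label{sec:proof}

\subsection{From closed channels to kernels}

Put $\gamma_i=\sigma_i^{-1}\cdots\sigma_1^{-1}$, with $\gamma_0=1$, and
\[ A_i=\gamma_{i-1}^{-1}\sigma_i^2\gamma_{i-1}. \]
Recall that $A_1,\dots,A_{n-1}$ freely generate the kernel $F_{n-1}$ of the map that forgets the first strand of a pure $n$-braid. The pure braid group is the semidirect product of $F_{n-1}$ and the group of pure braids on the last $n-1$ strands.

\begin{theorem}
\label{theorem:M}
Specialize $x,y$ to nonzero algebraic numbers, and let $m\geq1$. For all sufficiently large $n$, some nontrivial element of $F_{n-1}$ acts as the identity on $M_{n,j}$ for every $j\leq m$.
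\end{theorem}
\begin{proof}
Let $g$ be an $m$-closed channel. Let $G\in B_d$ be the series composition of $m$ copies of $g$.

\emph{Step 1. A braid fixing $\ket{j,0,\dots,0}$ for $j\leq m$.} Suppose that $i$ balls, with $1\leq i\leq m$, enter one copy of $g$ at its first position, and that its other positions are empty. Since $Z_i(g)=0$, at most $i-1$ balls leave at its last position. Balls left at the other positions do not meet the later copies. Hence for $j\leq m$ the vector $G\ket{j,0,\dots,0}$ is a combination of basis vectors with no ball at position $d$. It follows that the pure braid
\[ h=G^{-1}\sigma_d^2G\in B_{d+1} \]
fixes $\ket{j,0,\dots,0}$ for all $j\leq m$.

Write $h=wh'$, where $w\in F_d$ and $h'$ is a pure braid on the last $d$ strands. Since $h'$ fixes these vectors, so does $w$. Moreover $w\neq1$. Indeed, the Laurent polynomial $Z_1(h)=Z_1(g)^m\,x(1-x)$ is nonzero, whereas $Z_1(h')=0$.

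\emph{Step 2. Disjoint copies.} Let $n=(m+1)d+1$, and write $w$ as a word $w(A_1,\dots,A_d)$. For $0\leq k\leq m$ put
\[ w_k=w(A_{kd+1},\dots,A_{kd+d}),\qquad I_k=\{kd+2,\dots,kd+d+1\}. \]
Then $w_k=\gamma_{kd}^{-1}w'_k\gamma_{kd}$, where $w'_k$ is $w$ applied at positions $kd+1,\dots,kd+d+1$. Let $U_l\subset\bigoplus_{j\leq m}M_{n,j}$ be spanned by the basis vectors with no ball in $I_l$. We claim that $w_k$ preserves every $U_l$, and acts as the identity on $U_k$.

If $l>k$, then $w_k$ does not involve the positions in $I_l$.

If $l=k$, then $\gamma_{kd}$ does not involve them, and $w'_k$ is the identity on $U_k$ by Step 1.

If $l<k$, then $\gamma_{kd}$ moves the first strand across the empty positions in $I_l$ by negative crossings. By \eqref{eqn:pass} it leaves no ball behind there. So $\gamma_{kd}$ maps $U_l$ into the span $U'_l$ of the basis vectors with no ball in $\{p-1\mid p\in I_l\}$. This map is onto, since the dimensions agree. The braid $w'_k$ does not involve those positions, so it preserves $U'_l$. The claim follows.

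\emph{Step 3. A commutator.} The elements $w_0,\dots,w_m$ are nontrivial and lie in different factors of a free product decomposition of $F_{n-1}$. So they freely generate a free group $H$, and
\[ \beta=[\,\cdots[[w_0,w_1],w_2],\dots,w_m] \]
is nontrivial. It lies in the normal closure in $H$ of each $w_l$. By Step 2 it therefore acts as the identity on each $U_l$. There are $m+1$ disjoint blocks $I_l$ and at most $m$ balls, so every basis vector lies in some $U_l$. Thus $\beta$ acts as the identity on $M_{n,j}$ for all $j\leq m$. This remains true when strands are added on the right.
\end{proof}

The use of an iterated commutator to intersect normal subgroups in Step 3 is a device familiar from Long \cite{lon}.

\subsection{Quantum representations}

Different integral forms of a representation need not be isomorphic after specialization. The next statement covers all of them at once.

\begin{theorem}
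\label{theorem:Q}
Let $s_0,q_0$ be nonzero algebraic numbers and let $m\geq1$. There is an integer $n_0$ with the following property. Let $n\geq n_0$, and let
\[ \rho\colon B_n\to\GL(N;\Z[s^{\pm1},q^{\pm1}]) \]
be isomorphic over $\Q(s,q)$ to a subrepresentation of $V_{n,m}$. Then $\rho|_{s=s_0,q=q_0}$ is unfaithful. In particular, $V_{n,m}|_{s=s_0,q=q_0}$ is unfaithful.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{theorem:M} at $x=s_0^{-2}$, $y=q_0^2$. For large $n$, the kernel $\Gamma$ of the action of $F_{n-1}$ on the specialized $M_{n,m}$ is nontrivial. It is a normal subgroup of a nonabelian free group, so it is itself a nonabelian free group.

For each braid $\beta$, the characteristic polynomial of $\rho(\beta)$ divides that of $\beta$ on $M_{n,m}$ over $\Q(s,q)$. Both are monic with coefficients in $\Z[s^{\pm1},q^{\pm1}]$, so the divisibility survives specialization. Hence $\rho|_{s=s_0,q=q_0}$ sends $\Gamma$ to a group of unipotent matrices. By Kolchin's theorem that group is nilpotent, so the map is not injective on $\Gamma$.
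\end{proof}

\subsection{Lawrence's representation}

\begin{theorem}
\label{theorem:L}
Let $\sq_0,\st_0$ be nonzero algebraic numbers and let $m\geq1$. Then $L_{n,m}|_{\sq=\sq_0,\st=\st_0}$ is unfaithful for all sufficiently large $n$. This holds for every matrix form of $L_{n,m}$ over $\Z[\sq^{\pm1},\st^{\pm1}]$.
\end{theorem}
\begin{proof}
Choose $s_0,q_0$ with $s_0^2=\sq_0$ and $-q_0^{-2}=\st_0$, and apply Theorems~\ref{theorem:kohno} and~\ref{theorem:Q}.
\end{proof}

Finally we return to Krammer's matrices \cite{kra}. They are a matrix form of $L_{n,2}$, up to replacing the parameters by their inverses or negatives. In the next statement $q$ and $t$ denote his parameters.

\begin{corollary}
\label{cor:krammer}
Let $q\in(0,1)$ be algebraic and let $t\in\C^*$. The LKB representation with parameters $q,t$ is faithful for every $n$ if and only if $t$ is transcendental.
\end{corollary}
\begin{proof}
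Krammer proved that for real $q\in(0,1)$ the representation over $\R[t^{\pm1}]$, with $t$ a variable, is faithful for all $n$ \cite{kra}. Its entries lie in $\Q(q)[t^{\pm1}]$, and substituting a transcendental number for $t$ is injective on this ring. The converse is Theorem~\ref{theorem:L} with $m=2$.
\end{proof}

\end{document}
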